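\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\jm}{j_{\min}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Optimal Insertion for Bucketized Cuckoo Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In bucketized cuckoo hashing, every key is kept in one of two random bins of capacity $\ell$, which is possible until the load factor reaches a threshold $1-\epsilon^*$. For large $\ell$ and $\delta\in[.99^\ell,1]$, Bell and Kuszmaul recently showed how to reach load factor $1-(1+\delta)\epsilon^*$ with $O(\delta^{-1}(\epsilon^*)^{-1})$ expected time per insertion.

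We improve this bound exponentially and remove the restriction on $\delta$. For large $\ell$, an insertion at distance $\gamma$ from the threshold accesses $O(1+\log\gamma^{-1}/\log\ell)$ bins in expectation, spending $O(\ell)$ time on each. With probability $1-o(1)$, the algorithm continues until the first key for which no valid placement exists. It works in place, and it leaves the hash functions and the queries unchanged.

We also prove that every online algorithm needs this many bin accesses, up to an absolute constant factor.
\end{abstract}

\section{Introduction}

A \emph{bucketized cuckoo hash table} \cite{DW07} has $m$ bins of $\ell$ slots each. Two random hash functions $h_1,h_2$ offer every key two bins, and the key is always stored in one of them, so a query reads at most two bins. An insertion may make room by \emph{evicting} old keys to their other bins. Valid placements exist up to a load factor $1-\epsilon^*$, where $\epsilon^*=(2/e)^{\ell+o(\ell)}$ \cite{CSW07,FR07,BK26}.

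How much must an insertion at load factor $1-\epsilon$ cost, in terms of $\ell$ and the gap $\gamma=\epsilon-\epsilon^*$? The best previous answer is that of Bell and Kuszmaul \cite{BK26}. For sufficiently large $\ell\le1.5\ln m$ and any $\delta\in[.99^\ell,1]$, their algorithm reaches gap $\gamma=\delta\epsilon^*$. Near the threshold it performs $O(\gamma^{-1}\ell^{-1})$ expected evictions per insertion, at $O(\ell)$ time each.

We show that the optimal expected number of bin accesses is
\[
\Theta\left(1+\frac{\log\gamma^{-1}}{\log\ell}\right).
\]
The upper bound (Theorem \ref{thm:main}) holds for each individual insertion and for every gap, and the algorithm inserts every key up to the last feasible one. Throughout the range $\delta\in[.99^\ell,1]$, the cost is $O(\log\epsilon^{-1}/\log\log\epsilon^{-1})$ evictions and $O(\log^2\epsilon^{-1}/\log\log\epsilon^{-1})$ time, where the previous time bound was $O(\delta^{-1}\epsilon^{-1})$. Filling the table all the way to the threshold takes $O(1)$ amortized expected bin accesses per key.

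The algorithm has no stash, and it keeps only $\polylog m$ words outside the table. The rest of its bookkeeping is stored in the order of the keys within each bin and in slots that are not yet occupied.

We assume that $\ell_0\le\ell\le\ln^2m$ for a large constant $\ell_0$. Thus, as in \cite{BK26}, small bins are not covered. Optimality refers to bin accesses and evictions; in running time, our two bounds differ by the $O(\ell)$ cost of reading a bin.

\paragraph{Where does $\gamma^{-1}$ come from?}
At gap $\gamma$, only about $\gamma\ell m$ free slots are of use to a typical insertion. A search that does not know where they are should expect to examine about $\gamma^{-1}$ keys. Searching backwards from a free slot is not an option, since a bin does not know which keys stored elsewhere hash to it. One could maintain signposts that point toward the free slots. But refreshing them throughout the table costs $\Omega(m)$, and only $\gamma\ell m$ insertions remain to pay for it.

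\paragraph{Part 1: The Algorithm.}
We compute all the signposts once, while $\Omega(\ell m)$ insertions remain, and afterwards move the free slots to where the signposts point. The algorithm, given in Section \ref{sec:alg}, has three components.

First, it sets aside a small fraction of the keys to form a \emph{network} of prepared eviction paths. These paths join a sequence of levels, each half the size of the one before. The usable free slots sit in the current level, and whenever their number halves, they are all moved to the next level. Consecutive levels are joined by an expander, which ensures that no slot is left behind.

Second, the network contains short routes from most bins to every level. A route can be used only once, but we show that a constant fraction of the bins always have a working route to a free slot. An insertion finds such a bin by a random walk of constant expected length.

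Third, a few bins receive too few hashes to take part. They form small clusters, which we keep as full as possible by local search. As a result, the algorithm gives up only when Hall's condition is violated.

\paragraph{Part 2: The Lower Bound.}
In Section \ref{sec:lower} we show that, in every valid placement, most bins are $\Omega(\log_\ell\gamma^{-1})$ evictions away from any free slot (Theorem \ref{thm:lower}). Counting free slots would only give a bound in terms of $\epsilon$. To obtain $\gamma$, we look ahead to the set of bins that will eventually violate Hall's condition.

\paragraph{Related work.}
Cuckoo hashing was analyzed by Pagh and Rodler \cite{PR04}, and its bucketized form by Dietzfelbinger and Weidling \cite{DW07}. Before \cite{BK26}, the bounds for the bucketized form were super-polynomial in $\epsilon^{-1}$ \cite{DW07} or required $\ell$ to be polynomial in $\epsilon^{-1}$ \cite{FP18}. Our results do not address the conjectured running times of breadth-first and random-walk insertion. For $d$-ary cuckoo hashing \cite{FPSS05}, see \cite{BF24,KM25}. Labels that guide evictions were studied in \cite{KA19}, and Guan \cite{Gua26} experimentally evaluates labels stored in the order of a bin.

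Krapivin and Kuszmaul \cite{KK26} recently achieved worst-case $O(\log\epsilon^{-1})$-time operations, including deletions, in a different table called braided cuckoo hashing. They also prove an $\Omega(\log\epsilon^{-1}/\log\log\epsilon^{-1})$ lower bound on insertion/deletion time for open addressing with $O(\log\epsilon^{-1})$-time queries. Their table has geometrically shrinking layers, as does filter hashing \cite{FPSS05}, and it pulls free slots into the smallest layer. Our levels follow the same principle. In \cite{KK26} the layers come from specially correlated hash functions, whereas we must find them inside the random graph given by two independent hashes.

We borrow several other tools. Saving second hashes as unrevealed randomness is central to \cite{BK26}. Routing by rounds of unique neighbors, and discarding vertices with many unusable neighbors, come from work on switching networks \cite{ALM96,Pip96}. Joining trees grown from both ends is a standard way to find disjoint paths in random graphs (e.g., \cite{BFSU98}). Encoding data in the order of keys goes back to implicit data structures \cite{Mun86}, and we traverse edges backwards with the shortcut method of \cite{MRRR12}.

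\section{Preliminaries}

\subsection{Definitions and Notation}

We call keys \underline{balls}. A fixed sequence $x_1,x_2,\dots$ of distinct balls is inserted. The hash functions are fully random and take constant time to evaluate. A slot is one machine word of at least $\log_2(\ell m)$ bits, and the value $\bot$ is not a ball. An \underline{access} reads or rewrites one bin. An algorithm is \underline{in place} if it uses $\polylog m$ words outside the table and if, between insertions, the entries of each bin before its first $\bot$ are exactly the balls placed there.

\begin{definition}
Let $N^*$ be the largest $t$ for which $x_1,\dots,x_t$ have a valid placement, and let $\epsilon^*=1-N^*/(\ell m)$. The insertion of $x_{t+1}$ takes place at load factor $1-\epsilon=t/(\ell m)$, and its \underline{gap} is
\[
\gamma=\max\{\epsilon-\E[\epsilon^*],\,1/m\}.
\]
\end{definition}
Thus $\epsilon^*$ is now a random variable; the introduction referred to its mean.

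Let $G$ be the multigraph on $[m]$ with an edge $h_1(x)h_2(x)$ for each of the first $\ell m$ balls, and let $e(S)$ count its edges inside a set $S$. A stored ball is an \underline{arc}, directed from its current bin to its other bin. To \underline{evict along} a directed path (which may repeat bins, but not balls) is to move each of its balls to its other bin. This uses up a free slot at the end of the path and frees one at the start.

The \underline{$\theta$-closure} of a set of bins, with respect to a set of balls, is obtained by repeatedly adding a bin that is joined to the current set by at least $\theta$ of these balls. It is monotone in both sets.

We set $d=100$ and fix constants $1/\alpha$ (a power of two), $j_0$, $1/\sigma$, $1/\eta$, $\ell_0$, each sufficiently large in terms of those before it. Hidden constants may depend on $\alpha,j_0,\sigma,\eta$, but not on $\ell_0,\ell,m,\gamma$. We take $m$ to be large, and call an event \underline{likely} if it has probability $1-O(m^{-3/2})$.

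\subsection{Sparsity and the Optimal Load Factor}

The proofs of the lemmas in this section are in Appendix \ref{app}.

\begin{lemma}\label{lem:sparse}
It is likely that every set $S$ of bins satisfies the following:
\begin{enumerate}
\item[(S1)] if $|S|\le m/\ell^3$, then $e(S)\le2|S|$;
\item[(S2)] $e(S)\le\ell|S|(|S|/m+\eta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:threshold}
It is likely that $|N^*-\E[N^*]|\le m^{.6}$, and that some set $S^*$ of at least $(1-\eta)m$ bins contains both hashes of exactly $\ell|S^*|$ of the first $N^*$ balls.
\end{lemma}

\subsection{Storing Information in the Table}

\begin{lemma}\label{lem:header}
An in-place algorithm can give each bin a \underline{header} of $\lfloor(\ell/5)\log_2\ell\rfloor$ bits, which is read or rewritten along with the bin in $O(\ell)$ time. While every bin holds at most $\ell-q$ balls, where $q\le\ell/4$, it also has a \underline{workspace} of $(q-1)m$ words.
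\end{lemma}

\begin{lemma}\label{lem:list}
A set of bins can be recorded using $\ell$ bits per header and $O(m)$ accesses. Afterwards, its $k\ge1$ members in a given interval can be visited, and any of them deleted, with $O(k(1+\log_\ell(m/k)))$ accesses.
\end{lemma}

\section{The Algorithm: Routing to the Free Slots}\label{sec:alg}

This section proves the main result. Insertions after a failure are counted as having cost zero.

\begin{theorem}\label{thm:main}
Let $\ell_0\le\ell\le\ln^2m$. There is an in-place online algorithm that inserts all of $x_1,\dots,x_{N^*}$ with probability $1-O(m^{-3/2})$. An insertion with gap $\gamma$ performs $O(1+\log_\ell\gamma^{-1})$ accesses and evictions in expectation, with $O(\ell)$ time per access. The expected total number of accesses is $O(\ell m)$.
\end{theorem}

\subsection{Algorithm Definition}

Let $q$ be the power of two in $[\sigma\ell,2\sigma\ell)$, and set
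\[
s=2q/\alpha,\qquad K=2^{2j_0},\qquad r=3Ks,\qquad \tau=\alpha2^{-j_0}/4,\qquad D=\lceil\sqrt\ell\,\rceil.
\]
Our choice of constants gives $10\eta\ell\le q\le s\le r\le\tau\ell/8\le\ell/1000$. The \underline{levels} are the integers $j$ from $\jm=-\log_2s$ to $J=\lfloor.9\log_2m\rfloor$. Put $j_1=\lfloor\log_2\ell\rfloor$ and
\[
n_j=m2^{-j},\qquad s_j=\lceil2^{-j}\rceil,\qquad b_j=\lceil2^{7j/8}\rceil,\qquad\lambda_j=1+\frac{\max(j,0)}{\log_2\ell}.
\]
Level $j$ will have size about $n_j\ge m^{.1}$, and its paths will have length $O(\lambda_j)$.

There are four phases. Phase 1 consists of the first $(\ell-3q)m$ insertions, Phases 2 and 3 consist of $qm/2$ insertions each, and Phase 4 is the rest.

\paragraph{Phases 1 and 2.}
For each bin $v$, the first $r$ Phase 1 balls with first hash $v$ are \underline{reserved}, and are placed in $v$. The other Phase 1 balls are \underline{main}. The main balls form a cuckoo table of their own, with capacity $\ell-2q-r$ per bin. The Phase 2 balls form a second table, with capacity $q$ per bin. In either table, we insert $x$ by breadth-first search from $h_1(x)$ for a bin with room.

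During Phase 2 the workspace is available, and the arcs of the Phase 1 balls form a fixed digraph, the \underline{snapshot}. We use this time to carry out the following five steps on the snapshot, spending $O(1)$ accesses per insertion.

\medskip\noindent\emph{Step 1: Excluded bins.}
Take the bins that hold fewer than $r$ reserved balls, hold fewer than $\ell-3.5q$ snapshot balls, or are entered by fewer than $.8\ell$ main arcs. Let $Z_0$ be their $4$-closure with respect to the main balls.

\medskip\noindent\emph{Step 2: Trees.}
A \underline{unit} of level $j$ consists of a root bin, an out-tree directed away from it, and an in-tree directed toward it. Each tree has $b_j$ bins and is made of main arcs. We build $\lceil n_j\rceil$ units called \underline{stations} for each $j_0\le j\le J$, one level after another, and then $\lceil n_j\rceil$ units called \underline{hubs} for each $j_1\le j\le J/2$.

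To build a unit, let $F$ be the $(\ell/2)$-closure, with respect to the main balls, of $Z_0$ together with all bins of earlier units. The root is the least bin outside $F$. Grow the out-tree by breadth-first search along main arcs that avoid $F$, using at each bin only the $D$ such arcs with the smallest keys. Grow the in-tree in the same way against the direction of the arcs, skipping arcs of the out-tree. Distinct units share no bins, and distinct trees share no balls.

\medskip
The next two steps join trees by reserved balls. In them, a single bin may also serve as its own root, in-tree and out-tree. Suppose that a reserved ball $y$ is stored in the out-tree of $u$, and that $h_2(y)$ is in the in-tree of $u'$. Then $y$ \underline{lands} on $u'$. The \underline{link} through $y$ is the path from the root of $u$ to the root of $u'$ formed by $y$ and these two trees.

Each bin outside $Z_0$ splits its reserved balls, in key order, into $3s$ \underline{bundles} of size $K$. Every use of a bundle below is assigned a separate bundle in advance. A bin has at most $2s+j_0+5+3j_1\lceil\ell^{3/4}\rceil\le3s$ such uses.

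\medskip\noindent\emph{Step 3: Depots.}
The \underline{sites} of level $j$ are all bins outside $Z_0$ if $j\le0$, the first $\lceil n_j\rceil$ such bins if $0<j<j_0$, and the stations of level $j$ if $j\ge j_0$. A site carries either $s_j$ \underline{depots} or none. Each depot will later be responsible for at most one free slot in the root of its site.

Every site of level $J$ carries a depot. For $j=J-1,\dots,\jm$ in turn, each depot of level $j+1$ (a \underline{parent}) contributes one bundle from each bin of its site's out-tree. These balls are the \underline{candidates} of level $j$. If at least $ds_j$ candidates land on a site of level $j$, then the site carries $s_j$ depots (\underline{children}). Each of them receives $d$ of those candidates, drawn uniformly without replacement, and we keep the corresponding links.

\medskip\noindent\emph{Step 4: Routes.}
Every bin outside $Z_0$ is an \underline{entrance}. For each level below $2j_1$, an entrance seeks one link to a hub and one link to a station of that level, where these exist. It devotes $\lceil\ell^{3/4}\rceil$ bundles to each link. A hub of level $i$ does the same for levels $2i$ and $2i+1$, devoting to each link one bundle per bin of its out-tree. In each case we use the first ball that lands on a unit of the desired kind. As an exception, a hub of level $\lfloor J/2\rfloor$ keeps a link to \emph{every} station of level $J$ on which one of the relevant balls lands.

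The \underline{route} from an entrance to level $j\ge j_0$ is a single link if $j<2j_1$. Otherwise it starts with a hub of level below $2j_1$ and follows links through hubs of levels $\dots,\lfloor j/4\rfloor,\lfloor j/2\rfloor$ to a station of level $j$.

\medskip\noindent\emph{Step 5: Bins handled by local search.}
Let $Z$ be the $4$-closure, with respect to the snapshot, of the set of bins with no depots of level $\jm$. Note that $Z_0\subseteq Z$.

\medskip
The balls on the links that we kept are \underline{network balls}, and all others are \underline{ordinary}. A network ball becomes ordinary when it is moved. A bin holds at most $r+D+1$ network balls, and both hashes of a network ball lie outside $Z_0$.

\paragraph{Phases 3 and 4.}
We now give up the workspace and treat all balls as one table with capacity $\ell$. At the start of Phase 4, each free slot outside $Z$ is \underline{booked} by a different depot of level $\jm$ in its bin. A depot is \underline{vacant} while it has a booked slot, and $R$ denotes the number of vacant depots. For $j<J$, \underline{stage $j$} is the part of Phase 4 in which $\alpha n_{j+1}<R\le\alpha n_j$. Stage $J$ is the remainder. The vacant depots of level $J$ are kept on a stack, and a route to level $J$ ends with the link to the depot on top of the stack.

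A free slot is \underline{loose} if it lies in $Z$ and is not booked. A bin is \underline{live} if it is in $Z$ and a (possibly empty) path of ordinary arcs within $Z$ leads from it to a loose slot. All other bins are \underline{dead}. In stage $j$, a bin is an \underline{exit} if either
\begin{itemize}
\item it has a vacant depot of level below $j_0$; or
\item it is an entrance whose route to level $j$ or $j+1$ exists, still consists of network balls, and ends at a vacant depot.
\end{itemize}

A ball $x$ is inserted by the first of the following rules that applies.
\begin{enumerate}
\item If $h_1(x)$ or $h_2(x)$ is live, place $x$ there, evicting along an ordinary path within $Z$ to a loose slot.
\item In Phase 3, search breadth-first from $h_1(x)$ along ordinary arcs for a bin that is live or has a free slot. If it is live, extend the path to a loose slot as in rule 1. Evict along the path and place $x$ in $h_1(x)$.
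\item If $R=0$, declare failure.
\item Repeat the following \underline{trial} until it reaches an exit. Start at $h_1(x)$. At a bin that is not an exit, abandon the trial with probability $1/2$; otherwise, choose a uniform $i\in[\ell]$ and follow the bin's $i$-th ordinary arc. Also abandon the trial if there is no such arc, if a bin repeats, or after $\ln^2m$ steps. When an exit is reached, evict along the walk (followed by the exit's route, if needed) into a booked slot, and place $x$ in $h_1(x)$.
\end{enumerate}

Two tasks run alongside the insertions.

\medskip\noindent\emph{The sweep (Phase 3).}
A \underline{feeder} is an ordinary arc from a dead bin to a live bin. Its tail is necessarily outside $Z$. Each bin $v$ in turn is allotted $q/2$ consecutive insertions. We note which balls are in $v$ at the start of this period, and examine $\lceil2\ell/q\rceil=O(1)$ of them per insertion. If the examined ball is a feeder, we evict along it and onward to a loose slot.

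\medskip\noindent\emph{The transfer (stage $j<J$).}
We list the depots of level $j+1$, and make rounds through the list until it is empty. To process a parent, follow each of its remaining links, and erase those that do not lead to a vacant child. If exactly one link remains and its child is still vacant, evict along it. This fills the child's slot and frees a slot that the parent then books. If at most one link remained, remove the parent from the list. Each insertion advances the transfer by $\Theta(\lambda_j)$ accesses, and an eviction along a link is never interrupted.

\medskip
Finally, the algorithm declares failure if an insertion reaches $m$ accesses, or if any step cannot be carried out in the time or space allowed. We ignore the limit of $m$ accesses until the proof of Theorem \ref{thm:main}.

\subsection{``Subcritical'' Properties of the Bad Bins}

We first define one set that will contain every bin at which the early phases misbehave. For this definition, regard Phase 1 and Steps 1--5 as functions of the hashes and the algorithm's coins, with no limit on time or space.

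\begin{definition}
A bin $v$ is \underline{atypical} if one of the following holds:
\begin{enumerate}
\item[(a)] for some $p\le3$ and $i\le2$, the number of Phase $p$ balls with $h_i(x)=v$ differs from its mean by more than $\eta\ell$;
\item[(b)] fewer than $.9\ell$ main balls have second hash $v$;
\item[(c)] there are at least $n_{\jm+1}/3$ depots of level $\jm+1$, but fewer than $ds$ candidates of level $\jm$ have second hash $v$.
\end{enumerate}
Let $X$ be the set of atypical bins. The set $W$ of \underline{bad} bins is the $4$-closure of $X$ in $G$. For a ball $x$ of $G$, let $\kappa(x)$ be the size of the component of $G[W]$ containing a hash of $x$, or $0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:bad}
There is a likely event $\cE_0$ on which (S1) and (S2) hold, $|W|\le m/\ell^3$, and $\kappa(x)\le\ln m$ for all $x$. Moreover, for every ball $x$ and $k\ge1$,
\[
\Prob\big(\cE_0\text{ and }\kappa(x)=k\mid h_1(x),h_2(x)\big)\le\ell^{-10k}.
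\]
\end{lemma}
\begin{proof}
We claim that for any set $S$ of $k$ bins, even conditioned on the hashes of up to $2k$ specified balls,
\begin{equation}\label{eq:atypical}
\Prob(S\subseteq X)\le e^{-\Omega(\ell k)}.
\end{equation}
Counting the two signs in (a) separately, there are $14$ ways to be atypical. So if $S\subseteq X$, some $S'\subseteq S$ of size at least $k/14$ is atypical in a single way. Fix $S'$ and the way, and sum the relevant counts over $S'$.

In case (a), this is a sum of independent indicators with mean at most $\ell|S'|$, and it must deviate by $\eta\ell|S'|$. In case (b), condition on all first hashes. They determine the main balls, of which there are at least $.99\ell m$, so the sum has mean at least $.99\ell|S'|$. In case (c), condition on everything that determines the candidates of level $\jm$, which does not include their own second hashes. The sum then has mean at least $Ks|S'|/6\ge10ds|S'|$. In every case the specified balls change the sum by at most $2k\le28|S'|$. A Chernoff bound and a union bound over at most $14\cdot2^k$ choices give \eqref{eq:atypical}.

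Taking $k=\lceil m/(3\ell^3)\rceil$, for which $\binom mk\le(3e\ell^3)^k$, shows that $|X|\le m/(3\ell^3)$ is likely. Assume this, (S1), and (S2). If the closure process reached $2|X|+1$ bins, they would span at least $4(|X|+1)$ edges, contrary to (S1). So $|W|\le m/\ell^3$. Similarly, a component $C$ of $G[W]$ has $4|C\setminus X|\le e(C)\le2|C|$, so at least half of its bins are atypical.

Suppose $\kappa(x)=k$. The component is spanned by at most two disjoint trees that do not use $x$, each rooted at a hash of $x$. The expected number of trees in $G$ with $i$ bins and a given root is at most
\[
\binom m{i-1}i^{i-2}(2\ell/m)^{i-1}\le(2e\ell)^i.
\]
Likewise, the expected number of such forests is at most $(k+1)(2e\ell)^k$. Specifying a forest and $x$ fixes the hashes of at most $k$ balls. Applying \eqref{eq:atypical} to each set of $\lceil k/2\rceil$ of its bins bounds the probability in question by
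\[
(k+1)(2e\ell)^k\,2^k\,e^{-\Omega(\ell k)}\le\ell^{-10k}.
\]
Summing over $x$ and $k>\ln m$ shows that we may also include $\max_x\kappa(x)\le\ln m$ in $\cE_0$.
\end{proof}

\begin{lemma}\label{lem:early}
On $\cE_0$, each insertion of a ball $x$ in Phases 1 and 2 succeeds with $O(1+\ell\kappa(x))$ accesses. During these phases, balls with both hashes outside $W$ stay in their first bins. Furthermore, $Z_0\subseteq W$.
\end{lemma}
\begin{proof}
As long as all full bins of the relevant table are in $W$, only balls with a hash in $W$ are moved. A bin $v\notin W$ is joined to $W$ by at most three balls. So it holds at most $\ell-3q-r+\eta\ell+3$ main balls and at most $q/2+\eta\ell+3$ Phase 2 balls. Both numbers are below capacity, and by induction no bin outside $W$ becomes full.

A search therefore stays within one component of $G[W]$ and its neighbors. If it failed, the bins that it reached would form a subset $S\subseteq W$ with $e(S)\ge q|S|$, contrary to (S1).

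Finally, a bin outside $W$ holds $r$ reserved balls and at least $\ell-3q-\eta\ell-3$ snapshot balls, and it is entered by at least $.9\ell-3$ main arcs. So the bins from which Step 1 starts all lie in $W$, and hence so does their closure.
\end{proof}

\subsection{Properties of the Network}

\begin{lemma}\label{lem:trees}
On $\cE_0$, Step 2 builds all of its units, and the trees of level $j$ have depth $O(\lambda_j)$.
\end{lemma}
\begin{proof}
Together, $Z_0$ and the trees contain at most $m/\ell^3+\sum_{j\ge j_0}16m2^{-j/8}\le m/100$ bins. Think of $F$ as growing one bin at a time. If it reached size $\lfloor m/50\rfloor+1$, then over half of its bins would have been added by the closure rule. This would give $e(F)\ge\ell|F|/4$, contrary to (S2). So a root is always available.

A bin outside $F$ has at least $.8\ell$ main arcs in each direction, and fewer than $\ell/2$ of them meet $F$. At most one of its incoming arcs is in the current out-tree. Hence both searches have $D$ arcs to use at every bin. If $\Gamma_i$ is the set reachable in at most $i$ steps along these arcs, then $e(\Gamma_{i+1})\ge D|\Gamma_i|$. By (S1), either $|\Gamma_{i+1}|\ge D|\Gamma_i|/2$ or $|\Gamma_{i+1}|>m/\ell^3\ge b_j$. So the search collects $b_j$ bins by depth $1+\log_{D/2}b_j=O(\lambda_j)$.
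\end{proof}

Steps 1 and 2 do not depend on the second hashes of reserved balls. In the next two lemmas, we condition on all other hashes, and assume that Step 2 succeeded with $|Z_0|\le m/100$.

\begin{lemma}\label{lem:depots}
The following are likely. Each level $j$ has between $n_j/3$ and $2n_j$ depots. For $j<J$, each set $A$ of at most $\alpha n_j$ depots of level $j$ is linked to at least $3d|A|/4$ distinct parents.
\end{lemma}
\begin{proof}
The upper bound on the number of depots is immediate. For the rest we use downward induction, starting from the $\lceil n_J\rceil$ depots of level $J$. Suppose that there are at least $n_{j+1}/3=n_j/6$ parents. The expected number of candidates landing on a given site is at least $K2^{-j}/6$ if $j<j_0$, and at least $K2^{-j}b_jb_{j+1}/6$ otherwise. In both cases it is at least $10ds_j$. By a Chernoff bound, any $k$ given sites are all left without depots with probability at most $e^{-4dk}$. There are at least $m^{.1}$ sites, so by a union bound at least half of them carry depots, except with probability $e^{-m^{.1}}$. This yields at least $n_j/3$ depots.

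Now condition on the number of candidates landing on each site. The second hashes of the candidates are independent and identically distributed, so the chosen candidates form a uniformly random sequence of distinct candidates. Fix a set $A$ of $a\le\alpha n_j$ children, and expose its $da$ links one at a time. All parents have equally many candidates, so each link repeats an earlier parent with conditional probability at most $da/(n_j/6-da)\le12da/n_j$. The probability that some $A$ of size $a$ has more than $da/4=25a$ repeats is thus at most
\[
\left(\frac{2en_j}a\right)^a2^{100a}\left(\frac{1200a}{n_j}\right)^{25a}=\big(C(a/n_j)^{24}\big)^a
\]
for a numerical constant $C$. As $C\alpha^{24}\le1/2$, the sum over $a$ is $O(n_j^{-24})=O(m^{-2.4})$. There are only $O(\log m)$ levels.
\end{proof}

\begin{lemma}\label{lem:routes}
The following are likely.
\begin{enumerate}
\item Let $B$ be the set of hubs, or the set of stations, of a level $i<J$. Let $A$ be the set of entrances or hubs that seek a link to $B$. For every $T\subseteq B$, at least a $|T|/|B|-2^{-i/5}$ fraction of $A$ is linked to $T$.
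\item Every hub of level $\lfloor J/2\rfloor$ is linked to every station of level $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each member of $A$ tries at least $2^{3i/8}$ balls, and each ball lands on $B$ with probability $|B|b_i/m\ge2^{-i/8}$. So it finds no link with probability at most $\exp(-2^{i/4})\le2^{-i/5}/2$. The in-trees are disjoint and have equal sizes, so a link that is found goes to a uniform member of $B$. Different members of $A$ are independent, and $|A|\ge2^{i/2}|B|/4$. By Hoeffding's inequality, a fixed $T$ violates the first claim with probability at most
\[
\exp\big(-|A|2^{-2i/5}/2\big)\le\exp\big(-2^{i/10}|B|/8\big)\le e^{-2|B|}.
\]
A union bound over $T$ and $B$ proves the first claim, since $|B|\ge m^{.1}$.

For the second claim, a hub tries at least $2^{3J/8}$ balls. The expected number that land on a given station is at least $2^{5J/4}/m\ge m^{.1}$, so a given pair is unlinked with probability at most $e^{-m^{.1}}$.
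\end{proof}

Let $\cE_1$ be the likely event that $\cE_0$ and the conclusions of these two lemmas hold. On $\cE_1$, condition (c) shows that every bin outside $W$ has $s$ depots of level $\jm$. Therefore
\[
Z_0\subseteq Z\subseteq W.
\]
The next lemma collects the implementation details, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:build}
On $\cE_1$, Steps 1--5 can be carried out in the workspace with $O(\ell m)$ accesses, and thus within Phase 2. The result can be recorded in the headers and $O(\log m)$ further words, so that:
\begin{enumerate}
\item one access tells whether a bin is in $Z$, and which of its depots are vacant;
\item a route to level $j$ can be followed with $O(\lambda_j)$ accesses;
\item the remaining links of a parent of level $j$ can be followed in turn, and any of them erased, with $O(\lambda_j)$ accesses per link.
\end{enumerate}
\end{lemma}

\subsection{Keeping Track of the Free Slots}

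Throughout this subsection we assume $\cE_1$. We first show that Phase 3 separates the loose slots from the network.

\begin{lemma}\label{lem:sweep}
Each insertion of a ball $x$ in Phase 3 succeeds with $O(1+\ell^2\kappa(x)^2)$ accesses, not counting the sweep. At the end of Phase 3, every bin outside $Z$ has at most $s$ free slots. From then on there are no feeders, and all live bins lie in $Z_0$.
\end{lemma}
\begin{proof}
In Phase 3, a ball is moved, or is placed in its second bin, only if one of its hashes is a full bin or lies in $Z\subseteq W$. By the induction of Lemma \ref{lem:early}, a bin outside $W$ never holds more than $\ell-2q+3\eta\ell+3<\ell$ balls. Thus all searches, including tests for liveness, stay within one component of $G[W]$ and its neighbors. This gives the cost bound. A full bin has at least $\ell-2r$ ordinary arcs, so by (S1) the search in rule 2 cannot fail.

Next we claim that no step of Phase 3 revives a dead bin or creates a feeder. Let $L$ be the live set before the step. Each arc that the step creates or reverses ends up inside $L$, outside $L$, or directed out of $L$. No loose slot is created. There is still no ordinary arc from $Z\setminus L$ to $L$, so the new live set is contained in $L$. Any feeder after the step runs from outside $Z$ into $L$, and so it was already a feeder. This proves the claim, and it follows that no feeder survives the sweep.

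A bin $v\notin Z$ starts Phase 3 with at least $\ell-3.5q$ snapshot balls, at most three of which are feeders. Its load decreases only when one of its original feeders is removed. So it ends with at most $3.5q+3\le s$ free slots.

Now let $L$ be the live set at the end of Phase 3, and suppose $v\in L\setminus Z_0$. In the snapshot, at least $.99\ell$ main arcs left $v$ and at least $.8\ell$ entered it. Among these balls, at most three meet $Z_0$, at most two are loops (by (S1)), and at most $2D+2$ are in trees. So at least $1.5\ell$ ordinary balls join $v$ to other bins outside $Z_0$. At least $\ell/2$ of them are stored in those other bins, which must be live because there are no feeders. Hence $e(L\setminus Z_0)\ge\ell|L\setminus Z_0|/2$, contrary to (S1). Thus $L\subseteq Z_0$.

In particular, both hashes of every network ball are now dead. So in Phase 4, rule 4 and the transfers involve only dead bins, and they create no loose slots. The claim therefore continues to hold in Phase 4.
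\end{proof}

The booking at the start of Phase 4 is therefore possible, and afterwards every free slot is either loose or booked. This is why the algorithm reaches the exact threshold.

\begin{lemma}\label{lem:exact}
If rule 3 declares failure on $x_{t+1}$, then $t=N^*$.
\end{lemma}
\begin{proof}
Let $S$ be the set of dead bins. It has no loose slots and, since $R=0$, no booked slots, so it is full. By Lemma \ref{lem:sweep}, every ball stored in $S$ has both hashes in $S$. So does $x_{t+1}$, because rule 1 did not apply. Thus $\ell|S|+1$ balls are confined to $\ell|S|$ slots.
\end{proof}

\begin{lemma}\label{lem:transfer}
The transfer of each stage $j<J$ finishes within that stage. During stage $j$, every vacant depot has level $j$ or $j+1$.
\end{lemma}
\begin{proof}
Phase 4 begins with $2qm=\alpha n_{\jm}$ free slots, at most $\ell|Z|\le m$ of which are loose. An insertion lowers $R$ by at most one. So the first stage is stage $\jm$, and it takes at least $\alpha n_j/3$ insertions to complete stage $j$. Suppose inductively that all vacant depots have level $j$ when stage $j$ begins. It suffices to show that, within $O(n_j\lambda_j)$ accesses, the transfer ends with none of them vacant.

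A parent evicts along a link at most once, and its out-tree and candidates are untouched until then. A depot is vacant for at most one period of time, and its in-tree is used only at the end of that period. So a link from a listed parent to a vacant child is always intact.

Let $A_\rho$ be the set of vacant children at the start of round $\rho\ge0$. These sets are decreasing, and $|A_0|\le\alpha n_j$. By Lemma \ref{lem:depots}, the $d|A_\rho|$ links into $A_\rho$ come from at least $3d|A_\rho|/4$ parents. Hence at least $d|A_\rho|/2$ parents have exactly one link into $A_\rho$, and at least half of the children in $A_\rho$ have such a parent. That parent is still listed, since a removed parent has no vacant children. When it is processed, it fills the child's slot, unless the slot has been filled already. Therefore $|A_{\rho+1}|\le|A_\rho|/2$.

All links that survive round $\rho$ lead into $A_\rho$, and every surviving parent has such a link. So round $\rho$ handles $O(n_j2^{-\rho})$ parents and links. We store the roots of the listed parents using Lemma \ref{lem:list}. Together with Lemma \ref{lem:build}, this bounds the cost of round $\rho$ by $O(n_j2^{-\rho}(\lambda_j+\rho))$, which sums to $O(n_j\lambda_j)$.

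It remains to set up the list. If $j+1<j_0$, we build it with $O(m)=O(n_j)$ accesses. Otherwise we use a list of all station roots, built in Phase 2. Roots were chosen in increasing order, so each level occupies its own interval of that list.
\end{proof}

\begin{lemma}\label{lem:exits}
Whenever $R>0$ in Phase 4, there are at least $\tau m$ exits. Every dead bin that is not an exit holds at least $(1-\tau/4)\ell$ ordinary balls.
\end{lemma}
\begin{proof}
A dead bin that is not an exit has at most one free slot, which is booked by a station. So it holds at least $\ell-r-D-2\ge\ell-2r\ge(1-\tau/4)\ell$ ordinary balls.

By Lemma \ref{lem:transfer}, either level $J$ has a vacant depot, or some level $i<J$ has at least $\alpha n_i/4$ vacant depots. If $i<j_0$, these depots occupy at least $\alpha n_i/(4s_i)\ge\tau m$ bins, and we are done. If $j_0\le i<J$, they make up at least an $\alpha/8$ fraction of the stations of level $i$. If level $J$ has a vacant depot, then every hub of level $\lfloor J/2\rfloor$ is linked to the top of the stack.

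Call a hub or entrance \emph{spent} if we have evicted along a route through it. A route that ends at a vacant depot and has no spent hub or entrance still consists of network balls. A hub of level $k$ can become spent only in stage $2k-1$ or later, and each use lowers $R$. So at most $\alpha n_{2k-1}$ hubs of level $k$ are spent, which is at most a $2^{1-k}$ fraction. Similarly, at most a $2^{2-j_0}$ fraction of the entrances are spent.

Now work backwards along the routes from the vacant depots, discarding spent hubs and entrances. By Lemma \ref{lem:routes}, the fraction of entrances that remain is at least
\[
\frac\alpha8-\sum_{k\ge j_0}\big(2^{-k/5}+2^{1-k}\big)-2^{2-j_0}\ge\frac\alpha{16}.
\]
They are all exits, and there are at least $\alpha m/32\ge\tau m$ of them.
\end{proof}

\subsection{Run-Time Analysis}

The set of exits and the directions of the arcs depend on the entire history of the table. The next lemma holds for a fixed state, so this dependence does no harm.

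\begin{lemma}\label{lem:trials}
Fix a state in stage $j$ that has no feeders, satisfies the conclusions of Lemma \ref{lem:exits}, and whose balls satisfy (S2). For a new ball with uniformly random hashes, rule 4 performs $O(\lambda_j)$ accesses in expectation. From any dead bin, a trial succeeds with probability $\Omega(m^{-1/2})$.
\end{lemma}
\begin{proof}
Trials visit only dead bins. Let $B_0$ be the set of dead bins that are not exits. Let $B_{k+1}$ be the set of bins in $B_k$ with fewer than $\tau\ell/4$ ordinary arcs leaving $B_k$, and put $\beta_k=|B_k|/m$. Each bin of $B_{k+1}$ has at least $(1-\tau/2)\ell$ arcs into $B_k$, so (S2) gives
\[
\beta_{k+1}\le\beta_k\cdot\frac{\beta_k+\eta}{1-\tau/2}.
\]
As $\beta_0\le1-\tau$, the last factor is at most $(1-3\tau/4)/(1-\tau/2)<1$. After $O(1)$ steps we have $\beta_k\le\eta$, and the factor is then at most $4\eta\le(\tau/8)^2$. Hence
\[
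\beta_k=O\big((\tau/8)^{2k}\big).
\]
In particular, if $B_k$ is nonempty, then $(\tau/8)^k=\Omega(m^{-1/2})$ and $k=O(\log m)$.

From a bin of $B_k\setminus B_{k+1}$, the next step of a trial leaves $B_k$ with probability at least $\tau/8$. At most $k+1$ such steps lead to an exit, without repeating a bin. So a trial from this bin succeeds with probability at least $(\tau/8)^{k+1}$, which proves the second claim.

A trial visits at most two bins in expectation, and testing whether a bin is an exit takes $O(\lambda_j)$ accesses. The final evictions cost no more than the search, up to a constant factor. By Wald's identity, the expected cost is
\[
O(\lambda_j)\Big(1+\sum_{k\ge0}\beta_k(8/\tau)^{k+1}\Big)=O(\lambda_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ be the event that $\cE_1$ and the conclusion of Lemma \ref{lem:threshold} hold, together with the following:
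\begin{itemize}
\item in each run of at least $m^{.6}$ consecutive Phase 4 balls of $G$, at least half have both hashes outside $Z$;
\item no insertion needs more than $m^{.9}$ trials.
\end{itemize}
The first is likely by a Chernoff bound, since $Z$ is small and does not depend on the Phase 4 balls. The second is likely by Lemma \ref{lem:trials}. So $\cE$ is likely.

On $\cE$, no insertion reaches $m$ accesses, and every search fits in $\polylog m$ words. By Lemmas \ref{lem:early}, \ref{lem:build}, \ref{lem:sweep} and \ref{lem:transfer}, the algorithm can then fail only through rule 3. By Lemma \ref{lem:exact}, it inserts $x_1,\dots,x_{N^*}$.

Fix $t<\ell m$, and consider the insertion of $x_{t+1}$, with gap $\gamma$. The complement of $\cE$ contributes $O(m\cdot m^{-3/2})$ to its expected cost. On $\cE$, the breadth-first searches and rule 1 cost $O(1+\ell^2\kappa(x_{t+1})^2)$, which contributes $O(1)$ by Lemma \ref{lem:bad}. In Phase 2, the construction costs $O(1)$. In Phase 3, the sweep works on a bin $v$ determined by $t$. It costs $O(1+\ell\sum_y\kappa(y))$, where $y$ ranges over the balls with a hash equal to $v$. By Lemma \ref{lem:bad}, this contributes $O(1+\ell\cdot2\ell\cdot\ell^{-10})=O(1)$.

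It remains to bound the cost of the transfer and of rule 4. We claim that on $\cE$, the current stage $j$ satisfies $2^j\le\gamma^{-2.5}$. If $\gamma<m^{-.4}$, this follows from $2^j\le m$. Otherwise,
\[
N^*-t\ge\gamma\ell m-m^{.6}\ge\gamma\ell m/2\ge m^{.6}.
\]
At least half of $x_{t+1},\dots,x_{N^*}$ have both hashes outside $Z$, and each of those lowers $R$. Thus $m2^{-j}\ge R\ge\gamma\ell m/4\ge\gamma m$, which proves the claim. Hence $\lambda_j=O(1+\log_\ell\gamma^{-1})$, and this bounds the work spent on the transfer.

Call a state \emph{sound} if it satisfies the hypotheses of Lemma \ref{lem:trials} and $2^j\le\gamma^{-2.5}$. On $\cE$, rule 4 is applied to $x_{t+1}$ only in a sound state. The state before the insertion is independent of the hashes of $x_{t+1}$. Averaging Lemma \ref{lem:trials} over sound states therefore bounds the contribution of rule 4 by $O(1+\log_\ell\gamma^{-1})$.

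Each eviction is accompanied by an access, and each access takes $O(\ell)$ time by Lemma \ref{lem:header}. Finally, on $\cE$ there are no insertions with $t>\E[N^*]+m^{.6}$. So the expected total number of accesses is at most
\[
\sum_{k=1}^{\ell m}O\left(1+\log_\ell\frac{\ell m}k\right)+O(m^{.6}\log m)+O(\ell m\cdot m^{-1/2})=O(\ell m).\qedhere
\]
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The lower bound allows unlimited time and memory. We require only that the algorithm be online, in the sense that its placement of $x_1,\dots,x_t$ does not depend on the hashes of $x_{t+1}$.

\begin{theorem}\label{thm:lower}
Let $\ell_0\le\ell\le\ln^2m$, and consider any online algorithm and an insertion with gap $\gamma$. With probability at least $.9$, either the algorithm fails by the end of this insertion, or the insertion evicts at least $\lfloor\frac1{10}\log_\ell\gamma^{-1}\rfloor$ balls.
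\end{theorem}

The proof finds these evictions in distinct bins. So an algorithm that completes the insertion with probability at least $1/2$ performs $\Omega(1+\log_\ell\gamma^{-1})$ expected accesses, matching Theorem \ref{thm:main}.

\subsection{Proving Theorem \ref{thm:lower}}

Let $\Gamma_k(v)$ be the set of bins within distance $k$ of $v$ in $G$.

\begin{lemma}\label{lem:balls}
For every bin $v$ and $k\ge0$, we have $\E[|\Gamma_k(v)|^2]\le\ell^{4k}$.
\end{lemma}
\begin{proof}
Given an ordered pair of bins in $\Gamma_k(v)$, consider their paths from $v$ in a breadth-first tree. The paths share $a$ edges, and then continue disjointly for $b$ and $c$ edges, where $a+b\le k$ and $a+c\le k$. The expected number of such configurations in $G$ is at most $m^{a+b+c}(2\ell/m)^{a+b+c}\le(2\ell)^{2k}$. There are at most $(k+1)^3\le8^k$ triples $(a,b,c)$, and $32\ell^2\le\ell^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
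Let the inserted ball be $x_{t+1}$, and write $k+1=\lfloor\frac1{10}\log_\ell\gamma^{-1}\rfloor$. We may assume $k\ge0$. With probability at least $.95-o(1)$, the conclusion of Lemma \ref{lem:threshold} holds and, by Markov's inequality, $\sum_v|\Gamma_k(v)|^2\le20m\ell^{4k}$. Suppose that this happens and that the algorithm has placed $x_1,\dots,x_t$. Let $A$ be the set of bins with a directed path of length at most $k$ to a free slot. We will show that $|A|\le m/50$.

All but at most $N^*-t$ of the slots of $S^*$ hold balls with both hashes in $S^*$. Let $Y$ be the set of bins containing the exceptional slots. Since $1/m\le\gamma\le1$,
\[
|Y|\le N^*-t\le\gamma\ell m+m^{.6}\le2\ell m\gamma^{.4}.
\]
The bins of $S^*\setminus Y$ are full, and their arcs stay in $S^*$. So every directed path from $S^*$ to a free slot meets $Y$. By the Cauchy--Schwarz inequality and $\gamma^{.2}\le\ell^{-2k-2}$,
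\[
|A|\le\eta m+\sum_{y\in Y}|\Gamma_k(y)|\le\eta m+\sqrt{40\ell}\,\gamma^{.2}\ell^{2k}m\le m/50.
\]

The set $A$ is independent of the hashes of $x_{t+1}$. So the probability that $|A|\le m/50$ and one of these hashes lies in $A$ is at most $.04$. Thus, with probability at least $.9$, either the algorithm has already failed or both hashes miss $A$.

Suppose that both miss $A$ and that the insertion succeeds. Consider the bins reachable, from the bin that receives $x_{t+1}$, along the old arcs of the balls that changed bins. This set gains a ball and loses none, so it contained a free slot. A shortest such path to a free slot has length at least $k+1$, and all of its balls were evicted.
\end{proof}

\begin{thebibliography}{MRRR12}

\bibitem[ALM96]{ALM96} S. Arora, F. T. Leighton, and B. M. Maggs. On-line algorithms for path selection in a nonblocking network. \emph{SIAM J. Comput.}, 1996.

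\bibitem[BF24]{BF24} T. Bell and A. Frieze. $O(1)$ insertion for random walk $d$-ary cuckoo hashing up to the load threshold. \emph{FOCS}, 2024. arXiv:2401.14394.

\bibitem[BFSU98]{BFSU98} A. Broder, A. Frieze, S. Suen, and E. Upfal. Optimal construction of edge-disjoint paths in random graphs. \emph{SIAM J. Comput.}, 1998.

\bibitem[BK26]{BK26} T. Bell and W. Kuszmaul. Fast insertion for bucketized cuckoo hashing. arXiv preprint, July 2026.

\bibitem[CSW07]{CSW07} J. Cain, P. Sanders, and N. Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. \emph{SODA}, 2007.

\bibitem[DW07]{DW07} M. Dietzfelbinger and C. Weidling. Balanced allocation and dictionaries with tightly packed constant size bins. \emph{Theoret. Comput. Sci.}, 2007.

\bibitem[FP18]{FP18} A. Frieze and S. Petti. Balanced allocation through random walk. \emph{Inform. Process. Lett.}, 2018. arXiv:1708.04945.

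\bibitem[FPSS05]{FPSS05} D. Fotakis, R. Pagh, P. Sanders, and P. Spirakis. Space efficient hash tables with worst case constant access time. \emph{Theory Comput. Syst.}, 2005.

\bibitem[FR07]{FR07} D. Fernholz and V. Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. \emph{SODA}, 2007.

\bibitem[Gua26]{Gua26} Y. Guan. CavityRank: Zero-extra-byte residual routing for cuckoo filters. arXiv:2608.13970, 2026.

\bibitem[KA19]{KA19} M. Khosla and A. Anand. A faster algorithm for cuckoo insertion and bipartite matching in large graphs. \emph{Algorithmica}, 2019.

\bibitem[KK26]{KK26} A. Krapivin and W. Kuszmaul. Optimal worst-case open addressing: Braided cuckoo hashing. arXiv:2610.33229, 2026.

\bibitem[KM25]{KM25} W. Kuszmaul and M. Mitzenmacher. Efficient $d$-ary cuckoo hashing at high load factors by bubbling up. \emph{SODA}, 2025. arXiv:2501.02312.

\bibitem[MRRR12]{MRRR12} J. I. Munro, R. Raman, V. Raman, and S. S. Rao. Succinct representations of permutations and functions. \emph{Theoret. Comput. Sci.}, 2012.

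\bibitem[Mun86]{Mun86} J. I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2n)$ time. \emph{J. Comput. System Sci.}, 1986.

\bibitem[Pip96]{Pip96} N. Pippenger. Self-routing superconcentrators. \emph{J. Comput. System Sci.}, 1996.

\bibitem[PR04]{PR04} R. Pagh and F. F. Rodler. Cuckoo hashing. \emph{J. Algorithms}, 2004.

\bibitem[PT14]{PT14} M. P\u{a}tra\c{s}cu and M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. \emph{FOCS}, 2014.

\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
The probability that some $k\le m/\ell^3$ bins span $2k+1$ edges is at most
\[
\binom mk\binom{\ell m}{2k+1}\left(\frac km\right)^{4k+2}\le\left(\frac{e^3\ell^2k}{4m}\right)^k\frac{e\ell k}{2m}.
\]
The base of the power is at most $e^3/(4\ell)\le1/2$, so the sum over $k$ is $O(\ell^3/m^2)$. This proves (S1).

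For a set $S$ of size $k$, the variable $e(S)$ is binomial with mean $\mu=\ell k^2/m$. The Chernoff bound $\Prob(e(S)\ge\mu+a)\le(1+a/\mu)^{-a/2}$ shows that $S$ violates (S2) with probability at most
\[
(1+\eta m/k)^{-\eta\ell k/2}\le(1+m/k)^{-\eta^2\ell k/2}\le(1+m/k)^{-5k}.
\]
Since $\binom mk\le(1+m/k)^{2k}$ and $(1+m/k)^k\ge m$, the sum over all $S$ is at most $m^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Extend the sequence to $2\ell m$ balls with random hashes. Let $e_t(S)$ count those of the first $t$ balls that have both hashes in $S$, and let $\Delta(t)=\max_S(e_t(S)-\ell|S|)\ge0$. By Hall's theorem, $\Delta(t)=0$ exactly when $t\le N^*$. Choose $S^*$, as a function of the first $N^*+1$ balls, so that $e_{N^*+1}(S^*)>\ell|S^*|$. Then $S^*$ is nonempty and $e_{N^*}(S^*)=\ell|S^*|$, so (S2) implies $|S^*|\ge(1-\eta)m$.

Put $u=m^{.55}$. Changing one ball changes $\Delta(t)$ by at most one. By McDiarmid's inequality, it is likely that $|\Delta(t)-\E[\Delta(t)]|\le u$ for all $t\le2\ell m$. The balls after the first $N^*+1$ are independent of $S^*$, so by a Chernoff bound it is also likely that $\Delta(N^*+\lceil5u\rceil)>2u$. Let $t^\circ$ be the least $t$ with $\E[\Delta(t)]>u$. On these events, $N^*<t^\circ\le N^*+\lceil5u\rceil$. As $N^*\le\ell m$ always holds, we also get $\E[N^*]=t^\circ\pm O(u)$, and the lemma follows.
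\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:header}]
Store the balls of a bin in its first slots, followed by $\bot$ if there is room. If there are at least $\ell/2$ balls, then each of the first $\lfloor\ell/4\rfloor$ slots can be given any of at least $\ell/4$ remaining balls. The rank of the chosen ball encodes $\lfloor\log_2(\ell/4)\rfloor$ bits, which is enough in total. If there are fewer than $\ell/2$ balls, write the header in the $\lceil\ell/5\rceil$ words after $\bot$. In either case, a bin with at most $\ell-q$ balls leaves its last $q-1$ words unused, and these words form the workspace.

Encoding or decoding takes $O(\ell)$ insert, delete, rank and select operations on a set of at most $\ell$ words. P\u{a}tra\c{s}cu and Thorup \cite{PT14} support these operations on $n$ words of $w$ bits in linear space and $O(1+\log n/\log w)$ time, which is $O(1)$ for $n\le\polylog m$. The same structure records the bins visited by a search or a trial.
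\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Take a balanced $\ell$-ary tree whose leaves are the bins, in order. Each internal node records which of its subtrees contain a member of the set. There are at most $m$ internal nodes, so each can be stored in a different header. A traversal of an interval visits only ancestors of its $k$ members and of its two endpoints. At height $h$ there are at most $\min(k+2,\lceil m/\ell^h\rceil)$ of these, and summing over $h$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:build}]
\emph{Listing incoming arcs.} Steps 1, 2 and 5 need the snapshot arcs entering a given bin, but the workspace is too small for one pointer per arc. Name an arc by its bin and its rank among the snapshot balls there. Make one pass over the snapshot, with a counter for each bin. When the $i$-th arc entering $v$ is found, define its \emph{successor} to be the $i$-th arc leaving $v$, and record $i$ using $O(\log\ell)$ bits. If there is no such arc, put the entering arc on an explicit list for $v$.

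By Lemma \ref{lem:early}, the in-degree and out-degree of a bin outside $W$ differ by at most $2\eta\ell+6$. There are as many arcs without a successor as without a predecessor, and hence at most $(2\eta\ell+6)m+\ell|W|\le3\eta\ell m$.

The successor relation splits the arcs into paths and cycles. Let $T=\lceil1/\eta\rceil$. On each path, and on each cycle longer than $T$, flag every $T$-th arc and the last arc. For each flagged arc, store the name of the arc $T$ steps earlier (or of the first arc of the path) in an array belonging to its bin. There are at most $5\eta\ell m$ flagged arcs. To find the predecessor of an arc, walk forward to a flag, jump back, and walk forward again. On a short cycle, simply walk around. The arcs entering $v$ are the predecessors of the arcs leaving $v$, together with its explicit list. So they can be listed with $O(T)=O(1)$ accesses each.

\emph{The construction.} Each closure is maintained with a queue and one counter per bin. The closures and the trees examine each arc $O(1)$ times in total. Each level of Step 3 makes two passes over its candidates. The first counts how many land on each site. In the second, if a site has $f$ unassigned link positions and $c$ candidates still to come, then the next candidate takes a uniformly random unassigned position with probability $f/c$. Step 4 examines each reserved ball at most once. Writing down the links costs their total length, which is
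\[
O\Big(m\log\ell+\sum_jn_j\lambda_j+m^{.65}\log m\Big)=O(\ell m).
\]
The space needed is a numerical constant times $\eta\ell m$ words for the pointers, $O(m)$ further words, and $O(\ell m\log\ell)$ bits. As $\log\ell=o(\log m)$, this fits in $(q-1)m$ words.

\emph{The records.} A header stores $O(1)$ bits for the bin, for each of its balls (in key order), and for each of its depots. Each network ball also has a tag. The tag gives the ball's role, a label that is unique within its bin, and, for a reserved ball, the indices within their bins of any depots that it links. An out-tree arc of a hub records which of the hub's four kinds of link use it. A tag takes a numerical constant times $\log\ell$ bits, and a bin has at most $2r$ tags, so they fit in the header.

To follow a link, follow tags down the out-tree and across the reserved ball, and then follow the unique in-tree arc of each bin up to the root. A ball loses its tag when it is moved, so a damaged link is detected. A link to level $i$ has length $O(\lambda_i)$. Along a route with more than one link, the levels are at least $j_1$ and at least double at each step, so the total length is $O(\lambda_j)$. The links of a parent are enumerated by depth-first search. To erase one, we unmark its reserved ball and those out-tree arcs that lead to no other remaining link.

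The $O(m^{.65})$ links from hubs to level $J$ are stored differently. Each is described by $O(\lambda_J)$ labels, or $O(\log m)$ bits. We keep these descriptions in a constant-depth trie with fan-out $\lceil m^{.1}\rceil$, indexed by the two roots. The trie and the stack occupy $O(m^{.75}\log m)$ bits of a memory formed by concatenating $\ell$ bits from each header. Reading or writing $O(\log m)$ consecutive bits of this memory takes $O(1+(\log m)/\ell)=O(\lambda_J)$ accesses.

Lastly, Phase 4 needs no initialization pass. The sweep counts the free slots outside $Z$, and this count is kept up to date to give $R$. When a bin outside $Z$ is first accessed in Phase 4 and has $f$ free slots, its first $f$ depots of level $\jm$ are marked vacant.
\end{proof}

\end{document}
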